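\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[tiny]{titlesec}
\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}\newcommand{\cH}{\mathcal H}\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}\newcommand{\Prob}{\operatorname{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Sharp Stability of Busemann's Random Simplex Inequality in Real, Complex, and Quaternionic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We strengthen Busemann's random simplex inequality, and its complex and quaternionic versions due to Saroglou and Wannerer, by a remainder of optimal order. In dimension $n\ge3$, the determinant of random points from arbitrary measurable sets stochastically dominates $1+c_nA^2$ times the determinant for balls, where $A$ is the distance from homothetic centered ellipsoids. We find the optimal order of the gain at every quantile. For the moments of order $q\geq1$ of a single set, we prove quadratic stability with a constant independent of the dimension.
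\end{abstract}

\section{Introduction}

Busemann's random simplex inequality \cite{Bu} says that, among sets of given volume in $\R^n$, centered ellipsoids minimize the mean volume of the simplex spanned by the origin and $n$ random points. It yields the Busemann--Petty centroid inequality and the Busemann intersection inequality; see \cite{Sch}. Saroglou and Wannerer \cite{SW} proved it over the complex numbers and the quaternions, for every strictly increasing weight. We determine how much is gained when the sets are not ellipsoids.

Let $\F$ be $\R$, $\mathbb C$ or $\mathbb H$, let $p=\dim_\R\F$, and regard $\F^n$ as a right vector space. For $\F=\mathbb H$, determinants are Dieudonn\'e determinants. A centered ellipsoid is the image of the euclidean unit ball $B$ under an invertible $\F$-linear map. For measurable sets $K_1,\dots,K_n\subseteq\F^n$ of finite positive volume, let $B_i$ be the centered ball with $|B_i|=|K_i|$, and put
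$$A=A(K_1,\dots,K_n)=\inf_E\Big(\frac1n\sum_{i=1}^n\frac{|K_i\triangle E_i|^2}{|K_i|^2}\Big)^{1/2}\in[0,2].$$
Here $E$ runs over the centered ellipsoids and $E_i$ is the dilate of $E$ of volume $|K_i|$. Our first main result is the following.

\begin{theorem}\label{main}
For $n\ge3$ there is $c_n>0$ such that, for all $K_1,\dots,K_n$ as above and every nondecreasing $\Phi\colon[0,\infty)\to\R$,
$$\int_{K_1\times\dots\times K_n}\Phi\big(|\det(x_1,\dots,x_n)|\big)dx\ \ge\int_{B_1\times\dots\times B_n}\Phi\big((1+c_nA^2)|\det(x_1,\dots,x_n)|\big)dx.$$
Moreover, there is $\epsilon_n>0$ such that $c_n$ may be replaced by $10^{-4}$ whenever $A\le\epsilon_n$.
\end{theorem}

The constant does not depend on $\Phi$ or on the volumes. The case $c_n=0$ is the inequality of \cite[Theorem 1.1]{SW}, and the equality conditions there say that $A=0$. We deduce Theorem~\ref{main} from a finer statement. Let $X_i$ and $Z_i$ be independent and uniform in $K_i$ and $B_i$, and abbreviate $\det X=\det(X_1,\dots,X_n)$.

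\begin{theorem}\label{levels}
Suppose that $|K_i|=|B|$ for all $i$.
\begin{enumerate}
\item[(a)] If $n\ge3$, then for all $0<t<1$
$$\Prob\Big(|\det X|\le t\Big(1+\frac{c_nA^2}{A+1-t}\Big)\Big)\le\Prob(|\det Z|\le t).$$
\item[(b)] If $n=2$, the same holds for $t$ in any compact subinterval of $(0,1)$, with a constant depending on the subinterval.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
The order $A^2/(A+1-t)$ is optimal in both $A$ and $t$, and (a) is false for $n=2$; see Section~\ref{sec:opt}. Letting $t\to1$ in (a) gives the linear estimate $\operatorname{ess\,sup}|\det X|\ge1+c_nA$. Integrating (b) against $d\Phi$, and using the inequality without remainder at the other levels, gives
$\E\Phi(|\det X|)\ge\E\Phi(|\det Z|)+c_\Phi A^2$ for $n=2$ and every strictly increasing $\Phi$.
\end{remark}

Our second main result removes the dependence on the dimension in the classical setting of one set and a power weight.

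\begin{theorem}\label{free}
For $q\ge1$ there is $c(q)>0$ such that, for all $n\ge2$ and all measurable $K_1=\dots=K_n\subseteq\F^n$ of finite positive volume,
$$\E|\det X|^q\ge\big(1+c(q)A^2\big)\,\E|\det Z|^q.$$
\end{theorem}

This is optimal, in every dimension, up to the value of $c(q)$. For $\F=\R$ and $q=1$ it says that the centroid body, normalized by $\Gamma B=B$, satisfies $|\Gamma K|\ge(1+cA^2)|K|$ with an absolute constant.

The two results suggest a common strengthening, which we have not been able to prove.

\begin{conjecture}
In Theorem~\ref{main}, $c_n$ can be taken independent of $n$ for all values of $A$.
\end{conjecture}

\subsection{Relation to other work}

In the real case, stochastic dominance without a remainder is a classical consequence of Steiner symmetrization; see the survey of Paouris and Pivovarov \cite{PP}. Chen \cite{Chen} studies the inequality for the largest determinant. The closest stability result known to us is due to Ambrus and B\"or\"oczky \cite{AB}. For real convex bodies and power weights they obtain a remainder of order $\delta^{n+3}$, where $1+\delta$ is the Banach--Mazur distance to the ball. Lin and Wu \cite{LW} recently proved quadratic stability of the related Petty projection inequality for convex bodies. In both papers the constants depend on the dimension.

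We use the symmetrization in $\F$-hyperplanes of \cite{SW}. Combining a second variation with a global argument goes back to Bianchi and Egnell \cite{BE}. The separation of perturbations near to and far from the boundary, and the deformation to a prescribed small distance from the extremizers, are taken from Christ \cite{Christ}. Such a deformation is also used in \cite{DEFFL} to get the optimal dependence on the dimension for the Sobolev inequality. Lemma~\ref{gleason} is a quantitative relative of Gleason's theorem on frame functions \cite{Gl}, and Section~\ref{sec:free} uses a second-order form of Lindeberg's replacement method.

\section{Preliminaries}

Put $d=np$ and $(x,x')=\sum\overline{x_i}x_i'$, and normalize the volume by $|B|=1$. The number $|\det(x_1,\dots,x_n)|$ is the product of the distances of the $x_i$ from the span of their predecessors. A linear map $L$ multiplies volumes by $|\det L|^p$. Except in Section~\ref{sec:free}, the positive constants $c,C$ may depend on $n$.

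\subsection{Random points in a ball}

Set $Y=-d\log|\det(x_1,\dots,x_n)|$. For independent uniform points of $B$, the variable $Y$ is distributed as a sum $\eta_1+\dots+\eta_n$ of independent variables. Here $e^{-\eta_j/d}$ is the length of the projection of a uniform point onto a $j$-dimensional subspace, so $\eta_j$ has density proportional to
$$e^{-jx/n}(1-e^{-2x/d})^{(n-j)p/2},\qquad x>0.$$
Let $G_k$ and $g_k$ be the distribution function and the density of $\eta_1+\dots+\eta_k$. For $1\le k\le n$,
\begin{equation}\label{mono}
e^{x/n}g_k(x)\text{ is continuous, nondecreasing, bounded, and positive for }x>0.
\end{equation}
This is clear for $k=1$, and it survives convolution because $\E e^{\eta_j/n}<\infty$ for $j\ge2$. In particular $\Prob(|\det Z|\le t)\le Ct^p$. Since $\eta_n$ is a standard exponential variable, $g_n'=g_{n-1}-g_n$, and hence $g_{n-1}\ge(1-1/n)g_n$.

\subsection{Symmetrization}

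For a unit vector $u$, write $x=y+ua$ with $y\perp u$ and $a\in\F$. The symmetral $S_uK$ is obtained by replacing each fiber $\{a:y+ua\in K\}$ by the centered ball of the same measure. By \cite[Proposition 2.4]{SW},
\begin{equation}\label{laplace}
|\det(y_1+ua_1,\dots,y_n+ua_n)|=|a_1\lambda_1+\dots+a_n\lambda_n|,
\end{equation}
where the $\lambda_i\in\F$ depend only on $y_1,\dots,y_n$. We apply $S_u$ to all entries of $\bK=(K_1,\dots,K_n)$ simultaneously.

\begin{lemma}\label{symm}
(a) $S_u$ does not decrease $\Prob(|\det X|\le t)$.

(b) The family of tuples obtained from $\bK$ by one or more symmetrizations is path-connected in $L^1$, and its closure contains $(B_1,\dots,B_n)$.
\end{lemma}

\begin{proof}
Part (a) is essentially \cite[Proposition 4.3]{SW}. Fix the $y_i$ and substitute $b_i=a_i\lambda_i$, which is a similarity of $\R^p$ for almost all $y_i$. By \cite{BLL}, the measure of $\{|b_1+\dots+b_n|\le t\}$ in a product of sets does not decrease when the sets are replaced by centered balls.

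(b) Extend $S_u$ to functions by symmetric decreasing rearrangement on the fibers. It is an $L^1$-contraction, and it increases neither the Lipschitz constant nor the radius of the support \cite[Chapter 6]{Bae}. Since $S_{Ru}=RS_uR^{-1}$ for unitary $R$, the map $u\mapsto S_u\bK$ is continuous. Together with $S_uS_u=S_u$, this gives connectedness.

Approximation by Lipschitz functions of compact support shows that the closure of the family is compact. A maximizer of $\sum_i\int_{K_i'}e^{-\|x\|^2}dx$ on this closure is fixed by every $S_u$. Its entries are therefore invariant under the maps $y+ua\mapsto y+u\omega a$, $|\omega|=1$, which generate the unitary group. Radial sets whose fibers are balls are balls.
\end{proof}

\begin{corollary}
If $0\le f_i\le M_i$ and $\int f_i=m_i$, then
\begin{equation}\label{weak}
\int\one\{|\det|\le t\}\prod_{i=1}^n f_i(x_i)\,dx\le Ct^p\prod_{i=1}^nM_i^{1/n}m_i^{1-1/n}.
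\end{equation}
\end{corollary}

\begin{proof}
Maximizing in one variable at a time, we may take $f_i=M_i\one_{K_i}$. By Lemma~\ref{symm} we may take the $K_i$ to be centered balls. Now rescale them.
\end{proof}

\subsection{Harmonic analysis on projective space}

Let $\PP$ be the space of lines in $\F^n$, represented by unit vectors, with its invariant probability measure $\sigma$. Let $u$ be the line through $x$ and $s=\|x\|^d$. In these coordinates the volume is $d\sigma(u)\,ds$.

Put $\alpha=p(n-1)/2$ and $\beta=p/2$. For independent random lines, $y=1-|(u,u')|^2$ has the $\operatorname{Beta}(\alpha,\beta)$ distribution. There is an orthogonal decomposition $L^2(\PP)=\bigoplus_{k\geq0}\cH_k$, with projections $\Pi_k$, and $\dim\cH_k$ grows polynomially in $k$. Averaging over all $u'$ with a given value of $y$ acts on $\cH_k$ as multiplication by
$$\zeta_k(y)=\zeta_k^{\alpha,\beta}(y)={}_2F_1(-k,k+\alpha+\beta-1;\alpha;y);$$
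see \cite{Gan}. The space $\cH_1$ consists of the functions $(u,Su)$ with $S$ hermitian and traceless. We need the standard identity
\begin{equation}\label{rodrigues}
\frac{d}{dy}\Big(y^\alpha(1-y)^\beta\zeta_{k-1}^{\alpha+1,\beta+1}(y)\Big)=\alpha y^{\alpha-1}(1-y)^{\beta-1}\zeta_k^{\alpha,\beta}(y).
\end{equation}
For arbitrary parameters $\alpha>\beta\ge1/2$, taking absolute values in Koornwinder's Laplace-type integral for Jacobi polynomials \cite{Ko} gives
\begin{equation}\label{koorn}
|\zeta_k^{\alpha,\beta}(y)|\le\E(1-y\xi)^k,\qquad\xi\sim\operatorname{Beta}(\alpha-\beta,\beta).
\end{equation}

The following facts hold with absolute constants. For $n\ge3$ we have $\dim\cH_1\asymp n^2$, and $\dim\cH_k\ge cn^4$ for $k\ge2$. By the usual moment bounds for quadratic forms on the sphere,
\begin{equation}\label{subexp}
|Q|\le Cn\quad\text{and}\quad\int e^{|Q|/C}d\sigma\le2\qquad\text{if }Q\in\cH_1,\ \|Q\|_2=1.
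\end{equation}

\section{Sets close to ellipsoids}

Dilating the $K_i$ separately only rescales $|\det X|$, so from now on $|K_i|=1$. For probability densities $f_i$ let $F_f(\tau)=\int\one\{Y<\tau\}\prod f_i$, and write $F_\bK$ if $f_i=\one_{K_i}$. For $\tau>0$ put
$$\delta_\tau(\bK)=\sup\{\delta:F_\bK(\tau-\delta)\ge G_n(\tau)\}.$$
By Lemma~\ref{symm}, $\delta_\tau$ is nonnegative and does not increase under symmetrization. With $t=e^{-\tau/d}$, Theorem~\ref{levels} amounts to
\begin{equation}\label{goal}
\delta_\tau(\bK)\ge\frac{cA^2}{A+\min(\tau,1)}.
\end{equation}

We first replace the sets by mixtures of two star bodies. Equip $\Omega=\PP\times\{\pm1\}$ with the product probability measure. On functions on $\Omega$, the projection $\Pi_k$ includes averaging over the sign.

\begin{lemma}\label{normal}
If $A$ is small, there are functions $\phi_i\colon\Omega\to[-1,\infty)$ such that:
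\begin{enumerate}
\item[(i)] $\E\phi_i=0$ and $\sum_i\Pi_1\phi_i=0$;
\item[(ii)] the numbers $a_i=\E|\phi_i|$ satisfy $nA^2\le9\sum a_i^2$, and tend to $0$ uniformly as $A\to0$;
\item[(iii)] the densities $f_i(u,s)=\frac12\sum_{\varepsilon=\pm1}\one\{s\le1+\phi_i(u,\varepsilon)\}$ satisfy $F_f\le F_\bK$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a volume-preserving linear map, all $|K_i\triangle B|$ are small. Consider $\sum_i\int_{K_i}\log(\|e^Sx\|/\|x\|)dx$ for hermitian traceless $S$. If all $K_i=B$, this is positive for $S\ne0$, by Jensen's inequality and $\int\|e^Su\|^{-d}d\sigma=1$. Hence, for small $A$, it has a local minimum at some small $S$. Replace $K_i$ by $e^SK_i$. The first variation then gives $\sum_i\int_{K_i}Q(u)dx=0$ for all $Q\in\cH_1$.

Let $k_i(u,s)\in[0,1]$ be the average of $\one_{K_i}$ over the sphere $\|x\|^d=s$ in the line $u$. Put
$$v_i(u)=\int_0^\infty k_i\,ds,\qquad r_i(u)=\int_{v_i(u)}^\infty k_i\,ds,\qquad\phi_i=v_i-1+\varepsilon r_i.$$
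Then (i) holds. The average of $|\phi_i|$ over $\varepsilon$ is $\max(|v_i-1|,r_i)$, and $\int|k_i-\one_{[0,v_i]}|ds=2r_i$. Thus $a_i\le|K_i\triangle B|\le3a_i$, which gives (ii).

Finally, $\int_s^\infty k_i$ is at least $\max(v_i-s,r_i)$ for $s\le v_i$, and at least $(v_i+r_i-s)_+$ for $s\ge v_i$. Therefore $\int_s^\infty f_i\le\int_s^\infty k_i$ for all $s$. Since $\one\{Y<\tau\}$ is nondecreasing in each $s_i$, (iii) follows.
\end{proof}

\begin{proposition}\label{low}
Let $n\ge3$ and $\tau_0>0$. If $A\le\epsilon(n,\tau_0)$, then $\delta_\tau\ge10^{-4}dA^2$ for all $\tau\ge\tau_0$. If $n=2$ and $\tau$ lies in a compact subset of $(0,\infty)$, then $\delta_\tau\ge cA^2$ for small $A$.
\end{proposition}

\begin{proof}
Let $n\ge3$ and $\tau\ge\tau_0/2$, and allow constants to depend on $\tau_0$. By \eqref{mono}, $b:=g_{n-1}(\tau)\asymp e^{-\tau/n}$. Fix a small $\omega>0$, let $\phi_i'$ be the truncation of $\phi_i$ to $[-\omega,\omega]$, and put
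$$m_i=\E|\phi_i-\phi_i'|,\qquad D=\sum_i\big(\|\phi_i'\|_2^2+2\omega m_i\big).$$
Write $f_i=\one_B+h_i'+h_i''$, where $h_i'$ is the part of $f_i-\one_B$ in $\{|s-1|\le\omega\}$. Then $\|h_i''\|_1=m_i$. We expand $1-F_f(\tau)=\int\one\{Y\ge\tau\}\prod f_i$ multilinearly. Below, $o(1)$ tends to $0$ with $\omega$, uniformly in $\tau$.

\emph{Linear terms.} Since $\E\phi_i=0$, their contribution to $F_f(\tau)-G_n(\tau)$ is
$$\sum_i\E\int_1^{1+\phi_i}\big(G_{n-1}(\tau+\log s)-G_{n-1}(\tau)\big)ds\ge(1-o(1))\frac b2D.$$
Indeed, by \eqref{mono} the integrand has the sign of $s-1$ and absolute value at least $(1-o(1))b\min(|s-1|,\omega)$.

\emph{Error terms.} We use \eqref{weak} with $t^p=e^{-\tau/n}\asymp b$. A factor $|h_i''|$ contributes at most $m_i^{2/3}$. The function $|h_i'|$ is supported in $\{s\geq1/2\}$, and the kernel is nonincreasing in $s$. So $|h_i'|$ may be replaced by $2\psi(u)\one\{s\le1/2\}$, where $\psi=\int|h_i'|ds$. By the layer cake formula, this factor contributes at most
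$$2\int_0^\infty\sigma(\psi>r)^{2/3}dr\le C\|\psi\|_2\le C\|\phi_i'\|_2.$$
Hence the terms of order at least three, and the quadratic terms containing some $h_i''$, add up to $O_\omega(bD^{7/6})$.

\emph{Quadratic terms.} The pair $h_i',h_j'$ is integrated against
$$1-G_{n-2}\big(\tau+\log(s_is_j)+\tfrac d2\log y\big).$$
By \eqref{mono}, replacing $s_is_j$ by $1$ changes this by at most $C\omega b\,y^{-\beta}$. Since $\alpha>\beta$, we have $\E y^{-\beta}<\infty$, so the Cauchy--Schwarz inequality bounds the resulting error by $C\omega bD$. Also $|\E\phi_i'|\le m_i$, so the components in $\cH_0$ contribute $O_\omega(bD^2)$.

For $k\ge1$, integration by parts with \eqref{rodrigues} shows that the kernel $G_{n-2}(\tau+\frac d2\log y)$ has on $\cH_k$ the eigenvalue
$$-\frac n{n-1}\E\Big[(1-y)\,g_{n-2}\big(\tau+\tfrac d2\log y\big)\,\zeta_{k-1}^{\alpha+1,\beta+1}(y)\Big]=:-\frac{b\,\ell_k}{n-1}.$$
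The law of $e^{-2\eta_{n-1}/d}$ has density $n(1-y)$ with respect to that of $y$. Hence $b=n\E[(1-y)g_{n-2}(\tau+\frac d2\log y)]$. Thus $\ell_1=1$, and $\ell_k$ is the mean of $\zeta_{k-1}^{\alpha+1,\beta+1}$ under a probability measure.

This measure is $\operatorname{Beta}(\alpha-\beta,\beta+1)$ weighted by $y^\beta g_{n-2}(\tau+\frac d2\log y)$, which is nondecreasing by \eqref{mono}. Its mean is therefore at least $(\alpha-\beta)/(\alpha+1)\ge1/4$. By \eqref{koorn}, $|\zeta_{k-1}^{\alpha+1,\beta+1}(y)|\le1-y/4$ for $k\ge2$. So $|\ell_k|\le15/16$ for $k\ge2$.

By Lemma~\ref{normal}(i), $\|\sum_i\Pi_1\phi_i'\|_2=O_\omega(D)$. The quadratic terms thus contribute, up to the errors above,
$$-\frac b{2(n-1)}\sum_{k\ge1}\ell_k\sum_{i\ne j}\langle\Pi_k\phi_i',\Pi_k\phi_j'\rangle\ge-\frac{15}{32}bD-O_\omega(bD^2).$$

Choosing first $\omega$ and then $A$ small, we obtain $F_f(\tau)\ge G_n(\tau)+bD/40$. For small $x>0$ we have $G_n(\tau+x)-G_n(\tau)\le2xg_n(\tau)\le3xb$. Moreover $\sum a_i^2\le2D$, so $D\ge nA^2/18$. Hence $F_\bK(\tau)\ge G_n(\tau+10^{-4}dA^2)$ for $\tau\geq\tau_0/2$, which proves the claim.

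For $n=2$ there are no higher terms, and $G_0=\one_{(0,\infty)}$. The kernel is bounded, so the quadratic terms containing some $h_i''$ are $O_\omega(D^{3/2})$. Replacing $s_1s_2$ by $1$ changes the kernel only for $y$ in a set of probability $O(\omega)$. Finally, $\ell_k=\zeta_{k-1}^{\beta+1,\beta+1}(e^{-2\tau/d})$. By Laplace's integral for Gegenbauer polynomials, $\sup_{k\ge2}|\ell_k|<1$ locally uniformly in $\tau$. The proof concludes as before.
\end{proof}

\section{Large determinants}

In this section $n\ge3$. For small $\tau$ the relevant frames are almost orthogonal, and the expansion above is no longer valid. We use convexity instead. Put
$$\chi(x)=\frac{x^2}{|x|+\tau}.$$
This function is even, convex and $1$-Lipschitz. Let $\mathcal L\subseteq L^2(\Omega)^n$ be spanned by the tuples of constants and the tuples $(Q,\dots,Q)$ with $Q\in\cH_1$.

\begin{lemma}\label{gleason}
Let $e_1,\dots,e_n$ be unit vectors such that $y_{ij}=1-|(e_i,e_j)|^2$ is sufficiently close to $1$ for $i\ne j$. Let $R$ be a Haar unitary map and let $\varepsilon_i$ be independent random signs. If $(\psi_1,\dots,\psi_n)\perp\mathcal L$, then $S=\sum_i\psi_i(Re_i,\varepsilon_i)$ satisfies
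$$\sum_i\E\chi(\psi_i)\le C\,\E\chi(S),$$
with $C$ independent of $\tau$ and of the $e_i$.
\end{lemma}

\begin{proof}
Let $w_i$ be the conditional expectation of $S$ given $(Re_i,\varepsilon_i)$, so that $\E\chi(w_i)\le\E\chi(S)$. Then $w=(I+M)\psi$, where $M$ is bounded on $L^1$ and $L^2$. It annihilates functions odd in $\varepsilon$, and it acts on $\cH_k^n$ by the matrix with zero diagonal and off-diagonal entries $\zeta_k(y_{ij})$.

In \eqref{koorn} we have $\alpha-\beta\ge1/2$ and
$$\E(1-\xi)^2=\frac{\beta(\beta+1)}{\alpha(\alpha+1)}<\frac1{n-1}.$$
So for $k\ge2$ the norm of $M$ on $\cH_k^n$ is at most $\min(\varrho,Ck^{-1/2})$, with a fixed $\varrho<1$. Since $\|\Pi_k\|_{L^1\to L^2}=(\dim\cH_k)^{1/2}$ grows polynomially, a fixed power of $M(I-\Pi_0-\Pi_1)$ maps $L^1$ boundedly into $L^2$. Therefore $\sum_{l\geq0}(-M)^l(I-\Pi_0-\Pi_1)$ is bounded on both $L^1$ and $L^2$.

On the tuples in $\cH_1^n$ with sum zero, $I+M$ is close to $\frac n{n-1}I$, because $\zeta_1(1)=-1/(n-1)$. Adding an operator of finite rank, we get $\psi=Tw$ with $T$ uniformly bounded on $L^1$ and $L^2$. Now split $w_i$ according to whether $|w_i|\le\tau$, and use $\chi(x+x')\le x^2/\tau+|x'|$ and $\chi(x)\ge\frac12\min(x^2/\tau,|x|)$.
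\end{proof}

\begin{proposition}\label{high}
There is $\tau_0>0$ such that $\delta_\tau\ge cA^2/(A+\tau)$ for $0<\tau\le\tau_0$ and small $A$.
\end{proposition}

\begin{proof}
We choose a small $\omega$, then $\tau_0\le\omega$, and then the bound on $A$. With $\phi_i$ from Lemma~\ref{normal}, put
$$\psi_i=\min(\phi_i,\omega),\quad m=\sum_i\E(\phi_i-\psi_i),\quad a=\sum_ia_i,\quad\delta=c_1\chi(a),$$
where $c_1$ is a small constant. Since $a\ge A/3$, it suffices to prove $F_f(\tau-\delta)\ge G_n(\tau)$.

Suppose $s_i>1+\omega$ for one point. The other points in $B^{n-1}$ for which $Y<-\delta$ form a set of measure at least $G_{n-1}(\omega/2)$. Weighting by the $f_j$ reduces this by at most $a$. So such configurations contribute at least $c_\omega m$ to $F_f(\tau-\delta)$.

Next consider the configurations with all $s_i\le1+\omega$. Let $N_k$ be the distribution function of a sum of $k$ independent standard exponentials, and let $W=Y(u_1,\dots,u_n)$ for independent uniform lines. Then $G_n(\tau)=\E N_n(\tau-W)$, and these configurations contribute
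$$\E\big[VN_n(\tau-\delta-W+\log V)\big],\qquad V=\prod_i(1+\psi_i(u_i,\varepsilon_i)).$$
Write $u_i=Re_i$, with independent uniform $e_i$ and an independent Haar unitary $R$. Condition on $e_i$ for which $\theta=\tau-W>0$. Then $y_{ij}\ge e^{-2\tau_0/d}$, so Lemma~\ref{gleason} applies.

Let $\Psi(x)=(1+x)N_n(\theta+\log(1+x))$, extended by zero to $x\le-1$. It vanishes for $x\le-\tau$, and $\Psi'(x)=N_{n-1}(\theta+\log(1+x))$. Since $(\log N_{n-1})'(z)\ge c/z$ on $(0,1]$, we have $|\Psi'(x)/\Psi'(0)-1|\ge c\min(|x|/\theta,1)$. As $\Psi$ is convex,
\begin{equation}\label{bregman}
\Psi(x)\ge\Psi(0)+\Psi'(0)\big(x+c\chi(x)\big),\qquad x\in\R.
\end{equation}

Put $S=\sum\psi_i$ and $S'=S-C_1\omega\sum\chi(\psi_i)-2\delta$. For a suitable $C_1$ we claim that
$$VN_n(\theta-\delta+\log V)\ge\Psi(Ve^{-\delta}-1)\ge\Psi(S').$$
The first inequality is clear, and the second is trivial if $S'\le-\tau$. Otherwise $-n\omega\le\psi_i\le\omega$ for all $i$. Then $V\le2$ and $|V-1-S|\le C\sum\psi_i^2\le C_1\omega\sum\chi(\psi_i)$, which proves the claim.

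Let $\mathcal X=\sum\E\chi(\psi_i)$. By Lemma~\ref{normal}(i), the projection of $\psi$ onto $\mathcal L$ is uniformly $O(m)$. Thus Lemma~\ref{gleason} gives $\E\chi(S)\ge c\mathcal X-Cm$. Also $\E S=-m$, and $\mathcal X+m\ge\chi(a)/n$ by Jensen's inequality. For small $\omega$ and $c_1$ we obtain
$$\E[S'+c\chi(S')]\ge(c'-C\omega)\mathcal X-Cm-C\delta\ge-C'm.$$
Insert this in \eqref{bregman}, use $\Psi'(0)\le1$, and integrate over the $e_i$. The result is
$$F_f(\tau-\delta)\ge G_n(\tau)-C'm\Prob(W<\tau_0)+c_\omega m.$$
It remains to choose $\tau_0$ so that $C'\Prob(W<\tau_0)\le c_\omega$.
\end{proof}

\section{Stability in the stochastic order}

\begin{lemma}\label{compact}
Suppose that $\delta_{\tau_m}(\bK^m)\to0$. If $n=2$, suppose also that the $\tau_m$ lie in a compact subset of $(0,\infty)$. Then $A(\bK^m)\to0$.
\end{lemma}

\begin{proof}
We pass to subsequences freely and often omit $m$. By Propositions~\ref{low} and~\ref{high}, $\delta_{\tau_m}\ge cA^2$ whenever $A\le\epsilon$. So for large $m$, the continuous function $A$ omits the value $\epsilon$ on the connected family of Lemma~\ref{symm}(b). Its infimum there is $0$, hence $A<\epsilon$ on the whole family. Consequently $\sup_uA(S_u\bK^m)\to0$.

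Symmetrization preserves the projected measure on $u^\perp$. We therefore have the following property, uniformly in the map:

\smallskip\noindent$(*)$ The image of $X_i$ under a linear surjection onto $\F^{n-1}$ or $\F$ is $o(1)$-close in total variation to the image of $Z_1$ under another linear surjection, which is the same for all $i$.\smallskip

For $\theta\ne0$ define $N(\theta)>0$ by $\E\exp(-|(\theta,X_1)|/N(\theta))=1/2$. This function is continuous and homogeneous. Choose $\theta_1,\dots,\theta_n$ with $N(\theta_j)=1$ and maximal $|\det|$. Maximality gives $N(\sum\theta_jc_j)\ge\max|c_j|$. Let $L_mx=((\theta_j,x))_{j}$.

By $(*)$, the vectors $\tilde X_i=L_mX_i$ are tight. Their limits $\xi_i$ have the property that $(\theta,\xi_i)$ is distributed as $r(\theta)$ times a coordinate of $Z_1$, where $r(\theta)>0$ does not depend on $i$. Second moments show that $r^2$ is a positive definite hermitian form. By the Cram\'er--Wold theorem, the $\xi_i$ are uniform in one centered ellipsoid. After adjusting $L_m$, all $\tilde X_i$ converge in law to $Z_1$.

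Let $\vartheta_m=|L_mK_i|=|\det L_m|^p$. Since $|L_mK_i\cap B|/\vartheta_m\to1$, we may assume $\vartheta_m\to\vartheta\in[0,1]$. If $\vartheta=1$, then $A\to0$. Suppose that $\vartheta<1$.

If $\tau_m\to\tau<\infty$, then for a small fixed $\delta>0$,
$$F_\bK(\tau_m-\delta)\to G_n\big(\tau-\delta+n\log(1/\vartheta)\big)>G_n(\tau).$$
This contradicts $\delta_{\tau_m}\to0$.

There remains the case $\tau_m\to\infty$, where $n\ge3$. By \eqref{mono},
$$\Prob(|\det(x,Z_2,\dots,Z_n)|\le t)\le C_1(t/\|x\|)^p,$$
with asymptotic equality as $t\to0$. Hence $\Prob(|\det Z|\le t)\sim C_0t^p$, where $C_0=C_1\E\|Z_1\|^{-p}$. To reach a contradiction it suffices to show that, for any $t_m\to0$,
\begin{equation}\label{smallball}
\limsup t_m^{-p}\Prob(|\det X|\le t_m)\le\vartheta C_0.
\end{equation}

By \eqref{weak}, the configurations in which some $\tilde X_i$ lies outside the shell $\eta\le\|x\|\le2$ contribute at most $Ct_m^p(\eta^d+o(1))^{1-1/n}$. For the others, condition on $\tilde X_1=x$ and project the remaining points onto $x^\perp$. Their determinant must be at most $\vartheta_m^{1/p}t_m/\|x\|$.

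By $(*)$ and the convergence in law, the projected densities converge in $L^1$ to the projected density $\rho_0$ of $Z_1$, uniformly in $x$. After restriction to the shell they are at most $\rho_0+e_i$, where $0\le e_i\le C/\vartheta_m$ and $\|e_i\|_1=o(1)$. Expand the product. The term without any $e_i$ is at most $C_1\vartheta_mt_m^p\|x\|^{-p}$. By \eqref{weak} in dimension $n-1\ge2$, every other term is at most
$$C\vartheta_mt_m^p\eta^{-p}\cdot\vartheta_m^{-1}o(1)=o(t_m^p).$$
Integrating over $x$ and letting first $m\to\infty$ and then $\eta\to0$ proves \eqref{smallball}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{levels}]
Propositions~\ref{low} and~\ref{high} give \eqref{goal} for $A\le\epsilon$. For $A>\epsilon$, Lemma~\ref{compact} bounds $\delta_\tau$ below by a positive constant. This proves Theorem~\ref{levels}. Since $A+1-t\le3$, the variable $|\det X|$ stochastically dominates $(1+c_nA^2/3)|\det Z|$. This is the first assertion of Theorem~\ref{main}, after renaming the constant.

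For the second assertion, choose $\tau_1$ so small that Proposition~\ref{high} gives $\delta_\tau\ge dA^2$ for $\tau\le\tau_1$ and small $A$. For $\tau\ge\tau_1$ apply Proposition~\ref{low}.
\end{proof}

\section{A dimension-free estimate}\label{sec:free}

In this section $n$ is large and \emph{constants depend only on $q$}. Let $f\le1$ be a probability density of bounded support, and let the $X_i$ be independent with density $f$. Put
$$I(f)=\frac{\E|\det X|^q}{\E|\det Z|^q},\qquad h(f)=\min_{|\det L|=1}n\log\frac{\E\|LX_1\|^q}{\E\|Z_1\|^q}\ge0.$$
The bound $f\le1$ makes $\E\|LX_1\|^q$ tend to infinity with $\|L\|$, uniformly in $f$. So the minimum exists, and $h$ is weakly continuous on densities supported in a fixed ball.

\begin{proposition}\label{local}
There are $n_0$ and $\epsilon>0$, depending only on $q$, such that $I(f)\ge1+h(f)/2$ whenever $n\ge n_0$ and $h(f)\le\epsilon$.
\end{proposition}

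We may assume that the minimum is attained at the identity and that $h=h(f)$ is positive and small. Let $\rho$ be the probability density on $\PP$ of the line through $X_1$, under the law of $X_1$ weighted by $\|X_1\|^q$. It is bounded, and minimality gives $\Pi_1\rho=0$. Let $\nu$ be the probability measure on $\PP^n$ with density proportional to $|\det(u_1,\dots,u_n)|^q$. Then
\begin{equation}\label{factor}
I(f)=e^h\int\rho(u_1)\cdots\rho(u_n)\,d\nu.
\end{equation}
We will show that the integral is at least $1-h/4$.

For a probability density $b$ on $\PP$, put $\ell=1+\min(\log_+b,n)$ and $E(b)=\int b\ell\,d\sigma$. Suppose that $0\le\psi\le C_0n$ and $\int e^{\psi/C_0}d\sigma\le2$. Where $\psi>2C_0\ell$ we have $\ell<n$, and hence $b\le e^{\psi/(2C_0)}$. Therefore
\begin{equation}\label{test}
\int_{\{\psi>2C_0\ell\}}b\psi^2\,d\sigma\le C,\qquad\int b\psi\,d\sigma\le CE(b).
\end{equation}

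\begin{lemma}\label{decomp}
One can write $\rho=(1-\mu)(1+\phi)+\mu b$, where $b$ and $1+\phi$ are bounded probability densities, $\mu\geq0$, $\Pi_1\phi=0$, and
$$\|\phi\|_2^2\le Ch,\qquad\mu\le\mu E(b)\le Ch\log^2(1/h).$$
\end{lemma}

\begin{proof}
Let $r=d/(d+q)$ and let $v$ be the unweighted density of the line through $X_1$. Since $f\le1$, we have $e^{h/n}\rho\ge v^{1/r}$. Thus $\int\rho^r\ge1-h/n$, that is,
$$\int\Theta(\rho)\,d\sigma\le h,\qquad\Theta(x)=n(1-r+rx-x^r).$$
From $\Theta'(x)=nr(1-x^{r-1})$ and $n(1-r)\asymp1$ we get $\Theta(x)\ge c(x-1)^2$ on $[0,2]$ and $\Theta(x)\ge cx\min(\log x,n)$ for $x\ge2$. So $\rho_0=\min(\rho,2)$ satisfies $\|\rho_0-1\|_2^2\le Ch$ and $\int(\rho-\rho_0)\le Ch$. Moreover, if $0\le\rho'\le\rho$ has integral $\mu'>0$, then
\begin{equation}\label{part}
\mu'E(\rho'/\mu')\le C\mu'\log(e/\mu')+Ch.
\end{equation}
Applying this to $\rho-\rho_0$, together with \eqref{subexp} and \eqref{test}, gives
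$$\gamma:=\|\Pi_1\rho_0\|_2=\|\Pi_1(\rho-\rho_0)\|_2\le Ch\log(1/h).$$

We now remove this component. Let $\Xi(x)=\int_0^x\min(z_+,1)dz$, and consider the function $Q\mapsto\int\rho_0(\Xi(Q)-Q)d\sigma$ on $\cH_1$. Suppose $\|Q\|_2=R\le1$. Since $Q$ has mean zero, \eqref{subexp} gives $\sigma(Q\ge cR)\ge c$. Also $\sigma(\rho_0<1/2)\le Ch$. So the function is at least $cR^2-\gamma R$, and it has a critical point $Q$ with $\|Q\|_2\le C\gamma$.

Then $\rho_1=\rho_0(1-\Xi'(Q))$ satisfies $0\le\rho_1\le\rho_0$, $\Pi_1\rho_1=0$ and $\|\rho_0-\rho_1\|_2\le C\gamma$. Write $\rho_1=(1-\mu)(1+\phi)$ and $\rho-\rho_1=\mu b$, taking $b=1$ if $\mu=0$. Then $\mu\le Ch\log(1/h)$, and \eqref{part} completes the proof.
\end{proof}

Let $\E_k$ denote conditional expectation under $\nu$ given $u_1,\dots,u_k$.

\begin{lemma}\label{pair}
Let $j=n-k\ge3$. Then:
\begin{enumerate}
\item[(a)] $|\E_k\phi(u_{k+1})|\le C\sqrt h\,k/(jn)$;
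\item[(b)] $\E_k[\phi(u_{k+1})\phi(u_{k+2})]\ge-Ch/j^3$;
\item[(c)] $|\E_k[\phi(u_{k+1})\cdots\phi(u_{k+l})]|\le C_jh^{l/2}$ for $l\le j$;
\item[(d)] if $k\le n/2$, then $\E_kb(u_{k+1})\le C$ and
$$\E_k[(b(u_{k+1})-1)(b(u_{k+2})-1)]\ge-CE(b)^2/n^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the orthogonal complement of $u_1,\dots,u_k$. For $u\in\PP$, let $\hat u$ be the line through $P_Fu$, and put $z=\frac nj\|P_Fu\|^2$ and $\kappa=z^{q/2}/\int z^{q/2}d\sigma$. Under $\sigma$, the line $\hat u$ is uniform in $F$ and independent of $z$. The conditional density of $(u_{k+1},\dots,u_n)$ is $\prod\kappa(u_i)$ times the normalized function $|\det_F(\hat u_{k+1},\dots,\hat u_n)|^q$.

We have $z-1\in\cH_1$ and $\|z-1\|_2^2\le2k/(jn)$. By \eqref{subexp} and Taylor's formula, $\|\kappa-1\|_2\le Cj^{-1/2}$, and $\kappa$ lies within $L^2$-distance $Ck/(jn)$ of $\cH_0\oplus\cH_1$. The latter gives (a).

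Let $T\psi$ be the $\sigma$-conditional expectation of $\kappa\psi$ given $\hat u$. Then $T1=1$ and $\|T\psi\|_2\le C\|\psi\|_2$, which gives (c). With $t=|(\hat u,\hat u')|^2$,
\begin{equation}\label{kernel}
\E_k[\psi(u_{k+1})\psi(u_{k+2})]=\frac{\iint(1-t)^{q/2}\,T\psi(\hat u)\,T\psi(\hat u')}{\iint(1-t)^{q/2}},
\end{equation}
where the integrals are over the projective space of $F$. The denominator is at least $c$. Write $(1-t)^{q/2}=\sum c_mt^m$, where $\sum|c_m|<\infty$. The kernel $t$ is the inner product of two rank-one projections, so each $t^m$ is positive semidefinite. It has trace one, so its eigenvalue on $\cH_l(F)$ lies in $[0,1/\dim\cH_l(F)]$. The component of degree zero contributes a nonnegative amount to \eqref{kernel}. Hence the left side of (b) is at least
$$-Cj^{-2}\|\Pi_1T\phi\|_2^2-Cj^{-4}\|T\phi\|_2^2.$$
For $Q\in\cH_1(F)$, the function $zQ(\hat u)$ is a hermitian form in $u$, so it is orthogonal to $\phi$. Thus
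$$\langle T\phi,Q\rangle=\int\phi\,(\kappa-z)\,Q(\hat u)\,d\sigma\le Cj^{-1/2}\|\phi\|_2\|Q\|_2.$$
This proves (b).

For (d), note that $\kappa\le C$, which gives the first claim. In \eqref{kernel} with $\psi=b-1$, the components of positive degree of $T\psi$ are those of $Tb$. By \eqref{subexp} and \eqref{test}, $\|\Pi_1Tb\|_2\le CE(b)$, which settles the term $m=1$. By positive semidefiniteness, each $m\ge2$ contributes at least
$$-C|c_m|\iint t^2\,b(u)b(u')\,d\sigma\,d\sigma.$$
For fixed $u'$, the function $nt$ satisfies the hypotheses of \eqref{test}. Moreover, $(nt)^2\le C\ell(u)\ell(u')$ unless $nt>2C_0\ell(u)$ or $nt>2C_0\ell(u')$. So the last integral is at most $CE(b)^2/n^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Let $\Delta$ denote the forward difference. Fix a large integer $J$, and assume $n\ge2J+2$.

\emph{Replacing $1+\phi$ by $1$.} Fix $k\le n/2$ and $u_1,\dots,u_k$. Put
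$$L_i=\E_k\prod_{l=k+1}^i(1+\phi(u_l)),\qquad P_i=L_i+(n-i)\Delta L_i.$$
By symmetry of $\nu$ and Lemma~\ref{pair}(b),
$$P_{i+1}-P_i=(n-i-1)\Delta^2L_i\ge-Ch(n-i)^{-2}L_i.$$
By Lemma~\ref{pair}(b),(c),
$$L_n=\sum_{l=0}^J\binom Jl\Delta^lL_{n-J}\ge P_{n-J}-\big(Ch/J+C_Jh^{3/2}\big)L_{n-J}.$$
Let $L^*\ge L_k=1$ be the maximum of $L_i$ over $k\le i\le n-J$. Summing, we find for all these $i$ that $L_n\ge P_i-\eta hL^*$, where $\eta=C/J+C_J\sqrt h$.

If the maximum is attained at some $i>k$, then $P_{i-1}\ge L^*$. Otherwise $L^*=1$, and $P_k\ge1-C\sqrt h\,k/n$ by Lemma~\ref{pair}(a). In both cases
\begin{equation}\label{stageB}
L_n\ge1-\eta h-C\sqrt h\,k/n.
\end{equation}

\emph{Replacing $b$ by $1$.} Put $M_k=\int b(u_1)\cdots b(u_k)\,d\nu$, so that $M_0=M_1=1$. For $i\le n/2$, Lemma~\ref{pair}(d) gives
$$M_{i+1}\le CM_i,\qquad\Delta^2M_i\ge-\theta M_i,\qquad\theta=CE(b)^2/n^2.$$
Let $1\leq k\le n/2$, and let $M^*\geq1$ be the maximum of $M_0,\dots,M_k$. It is attained at some $i\ge1$, where $\Delta M_{i-1}\ge0$. Summing second differences from there gives $M_k\ge M^*(1-\theta\binom k2)$. As $M_k\geq0$, it follows that $M_k\ge1-\theta\binom k2$.

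Let $\pi_k=\binom nk\mu^k(1-\mu)^{n-k}$. We have $\sum\binom k2\pi_k\le n^2\mu^2$, and hence $\sum_{k>n/2}\pi_k\le C\mu^2$. Therefore
$$\sum_{k\le n/2}\pi_kM_k\ge1-C(\mu E(b))^2.$$
Moreover, $k\pi_kM_k\le Cn\mu\,\pi_{k-1}M_{k-1}$ for $1\le k\le n/2$. Expand the product of the $\rho(u_i)$ according to Lemma~\ref{decomp}, discard the nonnegative terms with more than $n/2$ factors $b$, and use \eqref{stageB}. This gives
$$\int\prod_i\rho(u_i)\,d\nu\ge\big(1-\eta h-C\sqrt h\,\mu\big)\big(1-C(\mu E(b))^2\big).$$
Choose first $J$ large and then $h$ small. By Lemma~\ref{decomp}, the right side is then at least $1-h/4$. Now \eqref{factor} gives $I(f)\ge e^h(1-h/4)\ge1+h/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
The finitely many dimensions $n<n_0$ are covered by Theorem~\ref{main} and Remark~\ref{rem}. Let $n\ge n_0$. By truncation and scaling, we may assume that $K$ is bounded and $|K|=1$.

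We first join $K$ to $S_uK$ by a path. On each fiber, couple the uniform point $a$ with the uniform point $a^*$ of the symmetrized fiber, optimally for the quadratic cost. This can be done measurably in $y$ \cite[Corollary 5.22]{Vi}. By McCann's displacement convexity \cite{Mc}, the point $y+u((1-\lambda)a+\lambda a^*)$ has a density $f_\lambda\le1$ for $0\le\lambda\le1$. By \eqref{laplace} and $q\ge1$, the function $I(f_\lambda)$ is convex in $\lambda$. So $I(f_\lambda)\le I(\one_K)$ by Lemma~\ref{symm}(a).

The path is weakly continuous and stays in any centered ball containing $K$. By Lemma~\ref{symm}(b), finitely many such paths lead to a set with $h<\epsilon$. If $h(\one_K)>\epsilon$, we meet on the way a density $f$ with $h(f)=\epsilon$ and $I(f)\le I(\one_K)$. In all cases Proposition~\ref{local} yields
$$I(\one_K)\ge1+\tfrac12\min\big(h(\one_K),\epsilon\big).$$
Finally, put $K$ in the position attaining $h$, and let $a=|K\setminus B|\ge A/2$. Then
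$$\int_K\|x\|^qdx-\int_B\|x\|^qdx\ge\int_1^{1+a}s^{q/d}ds-\int_{1-a}^1s^{q/d}ds\ge\frac{ca^2}n.$$
Hence $h(\one_K)\ge cA^2$, and the theorem follows since $A\le2$.
\end{proof}

\section{Optimality}\label{sec:opt}

\emph{The order in Theorem~\ref{levels}(a).} Let $K_1=e^SB$, with $S$ hermitian, traceless and of small norm $a$, and let $K_2=\dots=K_n=B$. Then $A\asymp a$. The set $K_1\triangle B$ lies in $\{|\log s|\le Ca\}$, and
$$F_\bK(\tau)=\int_{K_1}G_{n-1}(\tau+\log s)\,dx.$$
Since $\|e^Sx\|\le e^a\|x\|$, we always have $\delta_\tau\le Ca$. Since $|K_1|=|B|$, we also have
$$F_\bK(\tau)-G_n(\tau)\le Ca^2\sup_{|x|\le Ca}g_{n-1}(\tau+x).$$
Near $0$, the densities $g_{n-1}$ and $g_n$ are comparable to powers whose exponents differ by one. Together with \eqref{mono}, this gives $\delta_\tau\le Ca^2/\min(\tau,1)$ for $a\le c\min(\tau,1)$. Thus \eqref{goal} is reversed, up to the constant, for all $\tau>0$.

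\emph{The dependence on the dimension.} For $0<a\le1/2$, let every $K_i$ equal
$$\{s\le1-a\}\cup\{1\le s\le1+a\}.$$
On each ray this set differs from any interval $[0,v]$ by at least $a$, so $a\le A\le2a$. The set is radial, and therefore
$$\frac{\E|\det X|^q}{\E|\det Z|^q}=\Big(\frac{\E\|X_1\|^q}{\E\|Z_1\|^q}\Big)^n\le1+C(q)a^2.$$
So neither $c(q)$ in Theorem~\ref{free} nor $10^{-4}$ in Theorem~\ref{main} can be replaced by an unbounded function of $n$.

\emph{The case $n=2$.} Let $K_1=K_2=\{s\le v(u)\}$, where $v$ is continuous and positive and $\int v\,d\sigma=1$. The measure of $\{u':y\le x^2\}$ is asymptotic to $cx^p$ as $x\to0$. Hence, as $t\to0$,
$$t^{-p}\Prob(|\det X|\le t)\to c\int\Big(\int_0^{v(u)}s^{-1/2}ds\Big)^2d\sigma(u)=4c.$$
The limit does not depend on $v$. So Theorem~\ref{main} and Theorem~\ref{levels}(a) fail for $n=2$, even for convex bodies.

\end{document}
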